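\documentclass[reqno,10pt]{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[all]{xy}
\usepackage{framed,xcolor}
\usepackage[colorlinks]{hyperref}

\definecolor{shadecolor}{gray}{0.9}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dd}{\mathsf{d}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ra}{\longrightarrow}
\newcommand{\adj}{\dashv}

\begin{document}

\title{Left involutive semigroups and \'etale gluing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Berger and Funk that the classifying topos of a left
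involutive semigroup $S$ is related by an adjointness to the $*$-semigroups over $S$, and that
this adjointness restricts to an equivalence with the left involutive semigroups \'etale over $S$.
The main point is that left $*$-homomorphisms glue along \'etale covers.
In a separate section we show that their ESN-correspondence requires a change in the definition
of a mediator, and prove the amended statement.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

We give a short, self-contained proof of the central theorem of Berger and Funk
\cite[Thm.\ 5.7]{BF}. Let $S$ be a left involutive semigroup, $\B(S)$ its classifying topos,
and $\cX(S)$ the category of $*$-semigroups over $S$ and left $*$-homomorphisms.
The theorem provides an adjointness
\[
\xymatrix{\cX(S) \ar@/_3ex/[rr]_{\Gamma} \ar@{}[rr]|{\bot}
  && \B(S) \ar@/_3ex/[ll]_{\Lambda}}
\]
which restricts to an equivalence between $\B(S)$ and the left involutive semigroups \'etale
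over $S$. For an inverse semigroup $S$ the equivalence is due to Funk \cite{F}.
Kudryavtseva and Lawson \cite{KL} refined and reproved it, again for inverse $S$, using the
theory of generalized inverse semigroups. The adjointness and the extension to left involutive
$S$ are due to Berger and Funk.

Their proof first studies the order on projections and develops a theory of involutive and
strongly involutive $S$-sets. It then writes down a unit and a counit, shows by calculation that
the counit is a morphism, checks the two triangle identities, and inverts the unit by means of a
rigidity lemma for representable semigroups (cf.\ \cite[\S\S\ 2.1, 3.2, 5.2 and Lem.\ 4.8]{BF}).

Two observations make these steps unnecessary. The first is that the identities defining left
involutive semigroups and left $*$-homomorphisms are the ordinary ones, $(xy)^*=y^*x^*$ and
$\psi(xy)=\psi(x)\psi(y)$, imposed only when $y$ lies in the right ideal generated by $x^*$
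(Lem.\ \ref{lem:pairs}). The second is that such pairs $(x,y)$ lift along \'etale maps.
Being a left $*$-homomorphism is therefore a \emph{local} property, as continuity is
(Lem.\ \ref{lem:glue}). Every semigroup $\Lambda(P)$ has an \'etale cover by representable ones,
so a morphism out of $\Lambda(P)$ is a compatible family of morphisms out of representables.
This is the adjointness (Prop.\ \ref{prop:adj}). A direct comparison of presheaves with \'etale
semigroups (Prop.\ \ref{prop:equiv}) then gives the whole theorem, including the assertions about
unit and counit (Thm.\ \ref{thm:main}).

The functors $\Lambda$ and $\Gamma$ are those of \cite{BF}. So are the fiber presheaf and, up to
inversion, the comparison map in Prop.\ \ref{prop:equiv}; for inverse $S$ the plan of that
proposition is found in \cite[Props.\ 2.5--2.7]{KL}. Lem.\ \ref{lem:triangle} and its proof are
\cite[Prop.\ 3.11]{BF}. Obtaining an adjoint by gluing representables is a classical method of Kan,
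cf.\ \cite[\S\ I.5]{MM}. What we add is the gluing lemma, which makes this method available, and
the reduction of all verifications to principal right ideals. Only elementary facts about adjoint
functors are quoted in the proof.

The article \cite{BF} also contains an ESN-correspondence between quasi-involutive semigroups and
ordered groupoids with mediator, on which the adjointness does not depend. That statement fails
with the definition of mediator given there. In \S\ \ref{sec:ESN}, which is independent of the
proof of Thm.\ \ref{thm:main}, we give counterexamples and show that replacing one axiom repairs it.

\section{Left involutive semigroups and \'etale maps}

\subsection{Terminology and left composable pairs}
\leavevmode\par\vspace{1ex}

A \emph{$*$-semigroup} is a semigroup $X$, possibly empty, with an operation $x\mapsto x^*$
satisfying $x^{**}=x$ and $xx^*x=x$. The idempotents $\dd(x)=x^*x$ and $\cc(x)=xx^*$ are the
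\emph{domain} and \emph{codomain} of $x$. A \emph{projection} is an element $p$ with $p=p^*=p^2$;
it satisfies $\dd(p)=\cc(p)=p$. We use without comment that the right ideal
\[
xX=\cc(x)X=\{z\in X\mid \cc(x)z=z\}
\]
contains both $x$ and $\cc(x)$. A \emph{$*$-morphism} is a map preserving $*$, and a
\emph{$*$-homomorphism} is a map preserving $*$ and products.

\begin{definition}[cf.\ \cite{BF,F}]\label{def:left}
A $*$-semigroup is \emph{left involutive} if it satisfies the identity $(xy)^*=(\dd(x)y)^*x^*$.
A \emph{left $*$-homomorphism} is a $*$-morphism $\psi$ satisfying the identity
$\psi(xy)=\psi(x)\psi(\dd(x)y)$. A $*$-homomorphism $f:X\ra Y$ is \emph{\'etale} if it maps each
$xX$ bijectively onto $f(x)Y$.
\end{definition}

Call a pair $(x,y)$ \emph{left composable} if $y\in x^*X$, that is, if $\dd(x)y=y$.

\begin{lemma}\label{lem:pairs}
Let $X$ and $Y$ be $*$-semigroups.
\begin{enumerate}
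\item $X$ is left involutive if and only if $(xy)^*=y^*x^*$ for all left composable pairs.
In this case $\dd(xy)=\dd(y)$ for such pairs, and all domains and codomains are projections.
\item A $*$-morphism $\psi:X\ra Y$ is a left $*$-homomorphism if and only if
$\psi(xy)=\psi(x)\psi(y)$ for all left composable pairs. In this case
$\psi(xX)\subseteq\psi(x)Y$ for all $x$, and $\psi$ preserves domains, codomains and projections.
\end{enumerate}
\end{lemma}
\begin{proof}
On left composable pairs the identities of Def.\ \ref{def:left} reduce to the stated ones.
Conversely, they follow from the stated ones applied to the left composable pair $(x,\dd(x)y)$,
whose product is $xy$. In (1) we get $\dd(xy)=y^*\dd(x)y=\dd(y)$, and the inclusion in (2) is read
off Def.\ \ref{def:left}. For the remaining claims use the left composable pairs $(x,x^*)$ and
$(x^*,x)$.
\end{proof}

By (2), every $*$-homomorphism is a left $*$-homomorphism. Moreover, left $*$-homomorphisms
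preserve left composable pairs, and hence are closed under composition.

\subsection{Gluing along \'etale covers}
\leavevmode\par\vspace{1ex}

\begin{lemma}[Gluing]\label{lem:glue}
Let $j_i:Y_i\ra Y$ be \'etale $*$-homomorphisms whose images cover $Y$, and let $\psi$ be any map
from $Y$ to a $*$-semigroup. If every $\psi j_i$ is a left $*$-homomorphism, then so is $\psi$.
\end{lemma}
\begin{proof}
Let $x\in Y$ and $y\in x^*Y$, and write $x=j_i(x')$. Since $j_i$ is \'etale, $y=j_i(y')$ for some
$y'\in (x')^*Y_i$. Thus $(x',y')$ is left composable, and
\[
\psi(x^*)=\psi j_i((x')^*)=\psi(x)^*\,,\qquad \psi(xy)=\psi j_i(x'y')=\psi(x)\psi(y)\,.\qedhere
\]
\end{proof}

\begin{remark}
Ordinary $*$-homomorphisms do not glue. Give a two-element set the trivial involution.
With the product $xy=x$ it has an \'etale cover by its two points. The identity map to the same set
with the product $xy=y$ is a $*$-homomorphism on each point, but not globally.
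\end{remark}

\begin{lemma}\label{lem:triangle}
Let $f:X\ra S$ and $g:Y\ra S$ be $*$-homomorphisms, with $g$ \'etale. Any left $*$-homomorphism
$\psi:X\ra Y$ with $g\psi=f$ is a $*$-homomorphism, and it is \'etale if $f$ is.
\end{lemma}
\begin{proof}
The elements $\psi(xy)$ and $\psi(x)\psi(y)$ of $\psi(x)Y$ have the same image under $g$, so they
are equal. If $f$ is \'etale, then in $xX\ra\psi(x)Y\ra f(x)S$ the second map and the composite are
bijective, hence so is the first.
\end{proof}

\section{Presheaves and \'etale semigroups}

In this section and the next we fix a left involutive semigroup $S$.

\subsection{The categories $\cX(S)$, $\cE(S)$ and $\B(S)$}
\leavevmode\par\vspace{1ex}

An object of $\cX(S)$ is a $*$-homomorphism $f:X\ra S$ from a $*$-semigroup; we say that $x$ lies
\emph{over} $f(x)$. A morphism from $f$ to $g$ is a left $*$-homomorphism $\psi$ with $g\psi=f$.
Let $\cE(S)$ be the full subcategory on those objects for which $X$ is left involutive and $f$ is
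\'etale.

The category $L(S)$ has the projections of $S$ as objects, and one morphism $s:\dd(s)\ra e$ for
each projection $e$ and each $s\in eS$. The identity of $e$ is $e$. Composition is multiplication,
which has the correct domain by Lem.\ \ref{lem:pairs}(1). The \emph{classifying topos} $\B(S)$ is
the category of presheaves of sets on $L(S)$. Thus a presheaf consists of sets $P(e)$, which we
regard as disjoint, and transitions $a.s\in P(\dd(s))$ for $a\in P(e)$ and $s\in eS$, such that
$a.e=a$ and $(a.s).t=a.(st)$ for $t\in s^*S$. In particular,
\begin{equation}\label{eq:absorb}
(a.\cc(s)).t=a.t\qquad\text{for }t\in sS\,.
\end{equation}

\subsection{From $\B(S)$ to $\cE(S)$}
\leavevmode\par\vspace{1ex}

For a presheaf $P$ let $\Lambda(P)=\{(r,a)\mid r\in S,\ a\in P(\cc(r))\}$, with
\[
(r,a)(s,b)=(rs,a.\cc(rs))\,,\qquad (r,a)^*=(r^*,a.r)\,,\qquad \pi(r,a)=r\,.
\]

\begin{proposition}\label{prop:Lambda}
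The map $\pi:\Lambda(P)\ra S$ is an object of $\cE(S)$.
\end{proposition}
\begin{proof}
Let $x=(r,a)$, and let $y,z$ lie over $s,t$. By \eqref{eq:absorb}, both $(xy)z$ and $x(yz)$ equal
$(rst,a.\cc(rst))$. From $(a.r).r^*=a.\cc(r)=a$ we get $x^{**}=x$ and $xx^*x=x$. So $\Lambda(P)$ is
a $*$-semigroup, and $\pi$ is a $*$-homomorphism.

For $t\in rS$ put $x_t=(t,a.\cc(t))$. Then $xy=x_{rs}$, and in particular
$x(x^*x_t)=x_{rr^*t}=x_t$. Together with \eqref{eq:absorb} this gives
\begin{equation}\label{eq:sheet}
x\Lambda(P)=\{x_t\mid t\in rS\}\qquad\text{and}\qquad (x_t)^*=(t^*,a.t)\,.
\end{equation}
The first formula shows that $\pi$ is \'etale.

Now let $(x,y)$ be left composable. By \eqref{eq:sheet} for $x^*=(r^*,a.r)$, we have $s\in r^*S$
and $y^*=(s^*,a.(rs))$. Since $(r,s)$ is left composable, $s^*r^*=(rs)^*$. The codomain of this
element is $\dd(rs)$, which fixes $a.(rs)$. Hence
\[
y^*x^*=((rs)^*,a.(rs))=(x_{rs})^*=(xy)^*\,,
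\]
and $\Lambda(P)$ is left involutive by Lem.\ \ref{lem:pairs}(1).
\end{proof}

A natural transformation $\gamma:P\ra Q$ commutes with transitions, so
$\Lambda(\gamma)(r,a)=(r,\gamma(a))$ defines a $*$-homomorphism over $S$. This makes $\Lambda$ a
functor $\B(S)\ra\cE(S)$.

\subsection{From $\cE(S)$ to $\B(S)$}
\leavevmode\par\vspace{1ex}

Let $f:X\ra S$ belong to $\cE(S)$, and let $P_f(e)$ be the set of projections of $X$ over $e$.
For $u\in P_f(e)$ the map $f:uX\ra eS$ is bijective, so we may define transitions by the rule
\begin{equation}\label{eq:rule}
u.f(x)=\dd(x)\qquad\text{for }x\in uX\,.
\end{equation}

\begin{proposition}\label{prop:equiv}
The functor $\Lambda:\B(S)\ra\cE(S)$ is an equivalence, with quasi-inverse $f\mapsto P_f$.
\end{proposition}
\begin{proof}
\emph{The functor $f\mapsto P_f$.}
In \eqref{eq:rule}, $\dd(x)$ is a projection over $\dd(f(x))$, and $x=u$ gives $u.e=u$.
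Given $s\in eS$ and $t\in s^*S$, take $x\in uX$ over $s$ and $y\in x^*X=\dd(x)X$ over $t$.
Then $xy\in uX$ lies over $st$, so
\[
u.(st)=\dd(xy)=\dd(y)=(u.s).t\,.
\]
Thus $P_f$ is a presheaf. A morphism $\psi:X\ra Y$ from $f$ to $g$ preserves projections and
domains and maps $uX$ into $\psi(u)Y$. By \eqref{eq:rule} it restricts to a natural transformation
$P_f\ra P_g$.

\emph{The isomorphism $P\cong P_\pi$.}
The elements of $\Lambda(P)$ over a projection $e$ are the pairs $u=(e,a)$ with $a\in P(e)$, and
they are all projections. By \eqref{eq:sheet},
\[
u.s=\dd(u_s)=(s^*,a.s)\,u_s=(\dd(s),a.s)\,.
\]
So $a\mapsto(e,a)$ is an isomorphism of presheaves, natural in $P$.

\emph{The isomorphism $X\cong\Lambda(P_f)$.}
Put $\theta(x)=(f(x),\cc(x))$. This map over $S$ is natural in $f$ because morphisms preserve
codomains. Rule \eqref{eq:rule}, applied to the elements $x$ and $\cc(xy)$ of $\cc(x)X$, gives
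\[
\cc(x).f(x)=\cc(x^*)\qquad\text{and}\qquad \cc(x).\cc(f(xy))=\cc(xy)\,,
\]
that is, $\theta(x)^*=\theta(x^*)$ and $\theta(x)\theta(y)=\theta(xy)$.
Finally, the only possible preimage of $(r,u)\in\Lambda(P_f)$ is the unique $x\in uX$ over $r$.
It is a preimage, since $\cc(x)$ and $u$ both lie in $uX$ over $\cc(r)$ and therefore coincide.
So $\theta$ is a bijective $*$-homomorphism, hence an isomorphism.
\end{proof}

\section{Adjointness by gluing}

\subsection{From $\cX(S)$ to $\B(S)$}
\leavevmode\par\vspace{1ex}

Applying $\Lambda$ to the presheaf $\widehat e$ represented by a projection $e$ gives
\[
S(e)=\Lambda(\widehat e)=\{(r,t)\in S\times eS\mid \dd(t)=\cc(r)\}\,.
\]
A morphism $s:\dd(s)\ra e$ of $L(S)$ induces the morphism $S(\dd(s))\ra S(e)$,
$(r,t)\mapsto(r,st)$. For any object $f:X\ra S$ of $\cX(S)$ we thus have a presheaf
\[
\Gamma(f)(e)=\{\text{left $*$-homomorphisms }\xi:S(e)\ra X\text{ over }S\}\,,\qquad
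(\xi.s)(r,t)=\xi(r,st)\,.
\]
Postcomposition makes $\Gamma$ a functor $\cX(S)\ra\B(S)$.

\begin{proposition}\label{prop:adj}
The functor $\Lambda:\B(S)\ra\cX(S)$ is left adjoint to $\Gamma$.
\end{proposition}
\begin{proof}
An element $a\in P(e)$ defines a natural transformation $\widehat e\ra P$, $t\mapsto a.t$, which
$\Lambda$ sends to
\[
j_a:S(e)\ra\Lambda(P)\,,\qquad j_a(r,t)=(r,a.t)\,.
\]
The $j_a$ are \'etale by Prop.\ \ref{prop:Lambda} and Lem.\ \ref{lem:triangle}, and they cover
$\Lambda(P)$ because $(r,a)=j_a(r,\cc(r))$. Since $j_{a.s}(r,t)=j_a(r,st)$, a morphism
$\psi:\Lambda(P)\ra X$ of $\cX(S)$ yields a natural transformation $P\ra\Gamma(f)$,
$a\mapsto\psi j_a$. This assignment is natural in $f$, and it is natural in $P$ because
$\Lambda(\gamma)j_a=j_{\gamma(a)}$.

To see that it is bijective, let $a\mapsto\xi_a$ be any natural transformation $P\ra\Gamma(f)$.
The only candidate for $\psi$ is the map over $S$ given by $\psi(r,a)=\xi_a(r,\cc(r))$.
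For $a\in P(e)$ and $(r,t)\in S(e)$ we have $\cc(r)=\dd(t)$, whence
\[
\psi j_a(r,t)=\xi_{a.t}(r,\dd(t))=(\xi_a.t)(r,\dd(t))=\xi_a(r,t)\,.
\]
So $\psi j_a=\xi_a$ for all $a$, and $\psi$ is a left $*$-homomorphism by Lem.\ \ref{lem:glue}.
\end{proof}

\begin{remark}
The unit is $a\mapsto j_a$ and the counit is $(r,\xi)\mapsto\xi(r,\cc(r))$. These are the formulas
of \cite[\S\ 5.2]{BF}, so the adjointness is the one considered there.
\end{remark}

\subsection{The equivalence}
\leavevmode\par\vspace{1ex}

\begin{shaded}
\begin{theorem}[Berger--Funk]\label{thm:main}
For every left involutive semigroup $S$ there is an adjointness $\Lambda\adj\Gamma$ between $\B(S)$
and $\cX(S)$. Its unit is invertible, and its counit is invertible at $f:X\ra S$ exactly when $X$ is
left involutive and $f$ is \'etale. It therefore restricts to an equivalence $\B(S)\simeq\cE(S)$.
Every morphism of $\cE(S)$ is an \'etale $*$-homomorphism.
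\end{theorem}
\end{shaded}
\begin{proof}
By Props.\ \ref{prop:equiv} and \ref{prop:adj}, $\Lambda$ is a full and faithful left adjoint.
For any such functor the unit is invertible, and consequently the counit is invertible exactly at
the objects isomorphic to some $\Lambda(P)$, cf.\ \cite[\S\ IV.3]{M}.
By Prop.\ \ref{prop:equiv} these include all objects of $\cE(S)$. Conversely, an isomorphism
$X\ra\Lambda(P)$ in $\cX(S)$ is a bijective $*$-homomorphism over $S$ by Lem.\ \ref{lem:triangle},
so $X$ is left involutive and \'etale over $S$ because $\Lambda(P)$ is. The last assertion is
Lem.\ \ref{lem:triangle} again.
\end{proof}

\section{Mediators and the ESN-correspondence}\label{sec:ESN}

\subsection{Terminology and two counterexamples}
\leavevmode\par\vspace{1ex}

Order idempotents by $p\leq q$ if $p=pq=qp$. Following \cite{BF}, a $*$-semigroup is
\emph{quasi-involutive} if $\dd(xy)\leq\dd(y)$ and $\cc(xy)\leq\cc(x)$ for all $x,y$, and
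$(xy)^*=y^*x^*$ in each of three cases: $\dd(x)=\cc(y)$; $x$ is a projection below $\cc(y)$;
$y$ is a projection below $\dd(x)$. It is \emph{involutive} if $(xy)^*=y^*x^*$ always holds, which
implies that it is quasi-involutive.

We identify the objects of a groupoid with its identities. An \emph{ordered groupoid}
(cf.\ \cite[\S\ 4.1]{L}) has a partial order on its arrows such that composition and inversion are
monotone, and for each object $p\leq\dd(x)$ there is a unique arrow below $x$ with domain $p$, the
\emph{restriction} of $x$. Inversion supplies corestrictions. When $\dd(x)$ and $\cc(y)$ are
comparable, $x\otimes y$ denotes the composite formed after restricting $x$ or corestricting $y$ to
the smaller of the two. Then $(x\otimes y)^{-1}=y^{-1}\otimes x^{-1}$, and
$\cc(x\otimes y)\leq\cc(x)$ with equality if $\dd(x)\leq\cc(y)$; dually for domains.
By existence and uniqueness of restrictions and corestrictions, the arrows below $x\otimes y$ are
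exactly the composites $x'\circ y'$ with $x'\leq x$ and $y'\leq y$. So any two defined bracketings
of a $\otimes$-product have the same arrows below them, and are equal.

Consider a family of arrows $\mm_{p,q}$, indexed by pairs of objects, such that
\begin{equation}\label{eq:med}
\cc(\mm_{p,q})\leq p\,,\qquad \dd(\mm_{p,q})\leq q\,,\qquad ({}^px)^q={}^p(x^q)\,,
\end{equation}
where ${}^px=\mm_{p,\cc(x)}\otimes x$ and $x^q=x\otimes\mm_{\dd(x),q}$.
In \cite[Def.\ 2.13]{BF} such a family is called a \emph{mediator} if it is order-preserving in
$(p,q)$. It is asserted in \cite[Thm.\ 2.16]{BF} that the formulas
\begin{equation}\label{eq:ESN}
\mm_{p,q}=pq\qquad\text{and}\qquad xy=x\otimes\mm_{\dd(x),\cc(y)}\otimes y\,,\quad x^*=x^{-1}
\end{equation}
identify quasi-involutive semigroups with ordered groupoids with mediator. Here the groupoid of $X$
has arrows $x:\dd(x)\ra\cc(x)$, composed by multiplication, and $x\leq y$ means that $x=yp$ for a
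projection $p\leq\dd(y)$. Each direction admits a counterexample.

\begin{example}
Give $\{a,b\}^2$ the operations $(i,j)(k,l)=(i,l)$ and $(i,j)^*=(j,i)$, and adjoin an identity
$1=1^*$. This semigroup is involutive. The projections $p=(a,a)$ and $q=(b,b)$ lie below $1$, and
only projections do, but $pq=(a,b)$ is not a projection. Thus $\mm_{p,q}\not\leq\mm_{1,1}$.
\end{example}

\begin{example}
Regard the cyclic group $\langle g\rangle$ of order $3$ as a discretely ordered groupoid with one
object. Then $\mm_{1,1}=g$ is a mediator. For the product \eqref{eq:ESN}, $xx^*x$ is the group
element $g^2x\neq x$, so we do not obtain a $*$-semigroup.
\end{example}

\subsection{The amended correspondence}
\leavevmode\par\vspace{1ex}

Call a family satisfying \eqref{eq:med} a \emph{normal mediator} if $\mm_{p,q}=\mm_{q,p}=p$ whenever
$p\leq q$; it need not be order-preserving. Morphisms are the monotone functors preserving $\mm$.
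The proof below follows the plan of \cite[\S\ 2.3]{BF} and takes from there the computations for
monotonicity of composition and for associativity. It avoids their comparison of a left and a right
partial order.

\begin{shaded}
\begin{theorem}\label{thm:ESN}
The formulas \eqref{eq:ESN} give an isomorphism between the category of quasi-involutive semigroups
and $*$-homomorphisms and the category of ordered groupoids with normal mediator. The semigroup is
involutive exactly when $\mm_{p,q}^{-1}=\mm_{q,p}$ for all $p,q$, and inverse exactly when
$\mm_{p,q}$ is the meet $p\wedge q$ for all $p,q$.
\end{theorem}
\end{shaded}
\begin{proof}
Let $X$ be quasi-involutive. Since $\dd(x)=\cc(x^*)$, domains and codomains are projections.
If $\dd(x)=\cc(y)$, then $(xy)^*=y^*x^*$ gives $\dd(xy)=\dd(y)$ and $\cc(xy)=\cc(x)$, so we have a
groupoid. If $x=yp$ with $p\leq\dd(y)$ a projection, then $x^*=py^*$, whence
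\[
\dd(x)=p\,,\qquad \cc(x)=ypy^*\leq\cc(y)\,,\qquad x^*=y^*\cc(x)\,,\qquad x=\cc(x)y\,.
\]
Thus $\leq$ is a partial order, which extends that of the projections and is preserved by inversion.
Restrictions and corestrictions are unique, and are given by multiplication with the relevant
projection. Composition is monotone, since composable pairs with $x'\leq x$ and $y'\leq y$ satisfy
$x'y'=xy'=xy\dd(y')$. It follows that $x\otimes y=xy$ whenever it is defined. So for $\mm_{p,q}=pq$
we get ${}^px=px$ and $x^q=xq$. Hence $\mm$ is a normal mediator, and \eqref{eq:ESN} recovers the
product of $X$.

Conversely, let $\mm$ be a normal mediator on an ordered groupoid, and define
$xy=x^{\cc(y)}\otimes y=x\otimes{}^{\dd(x)}y$ by \eqref{eq:ESN}. As $\dd(x^{\cc(y)})\leq\cc(y)$, we
have $\cc(xy)=\cc(x^{\cc(y)})\leq\cc(x)$, and dually $\dd(xy)=\dd({}^{\dd(x)}y)\leq\dd(y)$. Therefore
\[
x(yz)=x\otimes{}^{\dd(x)}(y^{\cc(z)})\otimes z=x\otimes({}^{\dd(x)}y)^{\cc(z)}\otimes z=(xy)z\,.
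\]
By normality, $xy=x\otimes y$ whenever the latter is defined. So we have a $*$-semigroup whose
$\dd$ and $\cc$ are those of the groupoid, and whose projections are therefore the objects.
For objects, $pq=\mm_{p,q}$. The two orders on objects agree: $p\leq q$ in the groupoid implies
$p=pq=qp$ by normality, and $p=pq$ implies $p=\dd(\mm_{p,q})\leq q$. The three required cases of
$(xy)^*=y^*x^*$ are now instances of $(x\otimes y)^{-1}=y^{-1}\otimes x^{-1}$, so the semigroup is
quasi-involutive. For $p\leq\dd(y)$ the product $yp$ is the restriction of $y$ to $p$, so we recover
the order as well as the groupoid and $\mm$.

A $*$-homomorphism preserves composition, order and $\mm$. A monotone functor preserves inversion
and $\otimes$, so it is a $*$-homomorphism if it preserves $\mm$. This proves the first assertion.

If $X$ is involutive, then $(pq)^*=qp$; the converse follows by inverting the product in
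\eqref{eq:ESN}. In an inverse semigroup $x^*$ is the unique inverse of $x$, so the projections are
the idempotents and $pq=p\wedge q$. Conversely, if $\mm_{p,q}=p\wedge q$, then $X$ is involutive, so
an idempotent $x$ satisfies $x=xx^*x^*x=\cc(x)\wedge\dd(x)$ and is a projection. Thus $X$ is regular
with commuting idempotents, that is, inverse.
\end{proof}

\end{document}
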